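\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\title{Small doubling of a large ball implies small tripling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a precompact symmetric open neighbourhood $S$ of the identity in a locally compact group satisfies $\mu(S^{2n})\le K\mu(S^n)$ for some integer $n\ge2K$, then $\mu(S^{3n})\le(2K)^{5K}\mu(S^n)$. Tessera and Tointon proved this for $n\ge8K^4$, with a doubly exponential constant, by way of approximate groups. Our proof consists of one application of the pigeonhole principle and one double count. It also applies to vertex-transitive graphs, and, for $n\ge5K^2$, gives a tripling bound under the weaker hypothesis $\mu(S^{2n-1})\le K\mu(S^n)$.
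\end{abstract}

\maketitle

\section{Introduction}
In an abelian group, the Pl\"unnecke--Ruzsa inequalities turn a bound $|A+A|\le K|A|$ into a bound on every iterated sumset of $A$ (see \cite{petridis}). In a general group, \emph{small doubling} $|A^2|\le K|A|$ gives no bound on $|A^3|/|A|$, and the usual remedy is to assume \emph{small tripling} from the outset \cite{tao}. Balls are better behaved than arbitrary sets. Breuillard and Tointon \cite[Lemma 2.10]{bt} proved that in a Cayley graph the bound $|S^{2n+1}|\le K|S^n|$ forces $|S^{3n}|\le O_K(|S^n|)$, and Tessera and Tointon then replaced $2n+1$ by $2n$ for large $n$, as follows.

\begin{theorem}[Tessera--Tointon {\cite[Theorem 1.2]{tt}}]\label{thm:tt}
Let $K\ge1$, and let $S$ be a precompact symmetric open neighbourhood of the identity in a locally compact group with Haar measure $\mu$. If $\mu(S^{2n})\le K\mu(S^n)$ for an integer $n\ge8K^4$, then $\mu(S^{3n})\le C\mu(S^n)$ and $S^{2n}$ is a precompact open $C^3$-approximate group, where $C=(2^{12}K^{24})^{10\cdot5^{4K^4}}$.
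\end{theorem}

Here $\mu$ is a \emph{left} Haar measure, and the group need not be unimodular. A symmetric set $A$ containing the identity is an \emph{$L$-approximate group} if $A^2\subseteq XA$ for some set $X$ with $|X|\le L$. For discrete groups, \cite[Theorem 1.4]{tt} gives the same conclusions for $n\ge2K^2$, with $C=K^3(3^9K^{18})^{10\cdot5^{K^2}}$.

The aim of this note is to give a short, self-contained proof of these results, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $K\ge1$, and let $S$ be a precompact symmetric open neighbourhood of the identity in a locally compact group with Haar measure $\mu$. If $\mu(S^{2n})\le K\mu(S^n)$ for an integer $n\ge2K$, then $\mu(S^{3n})\le(2K)^{5K}\mu(S^n)$ and $S^{2n}$ is a precompact open $(2K)^{13K}$-approximate group.
\end{theorem}

Since $2K\le2K^2\le8K^4$, and both of the above values of $C$ are at least $(2K)^{90\cdot5^{K^2}}\ge(2K)^{13K}$, this contains Theorem \ref{thm:tt} and, on taking $\mu$ to be counting measure, its discrete version. We also obtain the corresponding improvement of \cite[Corollary 1.3]{tt}, in which $\beta_\G(n)$ denotes the cardinality of a ball of radius $n$ in $\G$.

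\begin{corollary}\label{cor:graph}
Let $K\ge1$, and let $\G$ be a locally finite vertex-transitive graph. If $\beta_\G(2n)\le K\beta_\G(n)$ for an integer $n\ge2K$, then $\beta_\G(3n)\le(2K)^{5K}\beta_\G(n)$.
\end{corollary}

The proof in \cite{tt} first adapts Tao's multiplicative-energy argument \cite{tao} to left Haar measures, so as to cover $S^n$ by a few translates of an approximate group. It then enlarges the approximate group until the translates behave like cosets, moves the translates close to the identity, and iterates the resulting covering. We need none of these steps. Instead, we find an annulus between radii $n$ and $2n$ that is too small to contain more than half of a ball of radius $n$, and show by double counting that one such annulus limits the growth of all larger balls.

The ingredients have well-known precedents. Pigeonholing over radii is the standard way to find F{\o}lner sets among balls, and it takes the place of the counting of translates in \cite[Lemma 2.10]{bt} and \cite[Proposition 3.2]{tt}. Bounding a set by showing that each of its elements has many representations as a product is the idea behind Ruzsa's triangle inequality and \cite[Proposition 4.5]{tao}. The approximate-group conclusion comes from Ruzsa's covering argument \cite{ruzsa}, exactly as in \cite[Lemma 2.2]{bt}. What appears to be new is the observation that a thin annulus supplies the required representations directly.

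Tessera and Tointon conjecture that, for each $\eps>0$, the radius $2n$ in Theorem \ref{thm:tt} can be lowered to $\lceil(1+\eps)n\rceil$ at the cost of constants depending on $\eps$ \cite[Conjecture 1.5]{tt}, and they propose $2n-1$ as a first step. We do not prove the conjecture, but our argument does take that step.

\begin{prop}\label{prop:weaker}
Let $K$, $S$ and $\mu$ be as in Theorem \ref{thm:main}. If $\mu(S^{2n-s})\le K\mu(S^n)$ for integers $s\ge1$ and $n\ge5Ks$, then $\mu(S^{2n})\le2K^2\mu(S^n)$.
\end{prop}

In particular, if $\mu(S^{2n-1})\le K\mu(S^n)$ and $n\ge5K^2$, then Theorem \ref{thm:main} applies with $2K^2$ in place of $K$.

\section{A thin annulus controls all larger balls}
From now on $S$ and $\mu$ are as in Theorem \ref{thm:main}, and $S^0=\{1\}$. The sets $S^j$ with $j\ge1$ are nested, symmetric, open and precompact, so they have positive finite measure. The whole proof rests on the following lemma.

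\begin{lemma}\label{lem:annulus}
Let $m,n,r\in\N$ with $m\ge n$, and suppose that
\begin{equation}\label{eq:thin}
\mu(S^{m+r}\setminus S^m)\le\tfrac12\mu(S^n).
\end{equation}
Then $\mu(S^n)\mu(S^{t+r})\le2\mu(S^{2n})\mu(S^t)$ for every integer $t\ge m$.
\end{lemma}

\begin{proof}
Given $x\in S^{t+r}$, write $x=uvw$ with $u\in S^{t-m}$, $v\in S^{m+r-n}$ and $w\in S^n$. The set $vS^n$ has measure $\mu(S^n)$ and lies in $S^{m+r}$, so by \eqref{eq:thin} the set $Y=vS^n\cap S^m$ has measure at least $\frac12\mu(S^n)$. Now $uY\subseteq uS^m\subseteq S^t$ and $uY\subseteq uvS^n=xw^{-1}S^n\subseteq xS^{2n}$, so
\[
\mu(S^t\cap xS^{2n})\ge\tfrac12\mu(S^n).
\]
We integrate this over $x\in S^{t+r}$. By symmetry, $y\in xS^{2n}$ if and only if $x\in yS^{2n}$. The pairs $(x,y)\in S^{t+r}\times S^t$ with this property form a precompact open set, so Fubini's theorem gives
\begin{align*}
\tfrac12\mu(S^n)\mu(S^{t+r})&\le\int_{S^{t+r}}\mu(S^t\cap xS^{2n})\,d\mu(x)\\
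&=\int_{S^t}\mu(S^{t+r}\cap yS^{2n})\,d\mu(y)\le\mu(S^{2n})\mu(S^t).\qedhere
\end{align*}
\end{proof}

Only left translates occur here, which is why unimodularity plays no role.

\section{From small doubling to small tripling}
It remains to find a thin annulus whose width $r$ is comparable to $n/K$, so that $O(K)$ applications of Lemma \ref{lem:annulus} increase the radius by $n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $q=\lfloor2K\rfloor$ and $r=\lfloor n/q\rfloor$, noting that $r\ge1$ because $n\ge2K$. The $q$ annuli
\[
S^{m+r}\setminus S^m\qquad(m=n,\,n+r,\,\ldots,\,n+(q-1)r)
\]
are disjoint subsets of $S^{2n}\setminus S^n$, which has measure at most $(K-1)\mu(S^n)\le\frac q2\mu(S^n)$. One of them therefore satisfies \eqref{eq:thin}, and so Lemma \ref{lem:annulus} gives $\mu(S^{t+r})\le2K\mu(S^t)$ for every $t\ge2n$. Since $n<q(r+1)\le2qr$, applying this $2q\le4K$ times gives
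\[
\mu(S^{t+n})\le(2K)^{4K}\mu(S^t)\qquad(t\ge2n).
\]
As $\mu(S^{2n})\le K\mu(S^n)$, it follows that
\begin{equation}\label{eq:powers}
\mu(S^{3n})\le(2K)^{5K}\mu(S^n)\qquad\text{and}\qquad\mu(S^{5n})\le(2K)^{13K}\mu(S^n).
\end{equation}

For the last assertion, consider the sets $X\subseteq S^{4n}$ for which the translates $xS^n$ with $x\in X$ are pairwise disjoint. These translates lie in $S^{5n}$, so $|X|\le(2K)^{13K}$ by \eqref{eq:powers}. Take such an $X$ of maximum size. For each $z\in S^{4n}$, the set $zS^n$ then meets $xS^n$ for some $x\in X$, whence $z\in xS^{2n}$. Thus $S^{4n}\subseteq XS^{2n}$.
\end{proof}

\section{Transitive graphs and a weaker hypothesis}
Corollary \ref{cor:graph} follows from Theorem \ref{thm:main} applied to the automorphism group of $\G$, as explained in \cite[\S1]{tt}. It is just as quick to run the argument in the graph itself, where the geometry behind Lemma \ref{lem:annulus} is easier to see.

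\begin{proof}[Proof of Corollary \ref{cor:graph}]
Write $\beta=\beta_\G$, write $B(x,j)$ for the ball of radius $j$ about $x$, and fix a vertex $o$. With $q$ and $r$ as above, the pigeonhole principle gives $m\in[n,2n]$ such that $\beta(m+r)-\beta(m)\le\frac12\beta(n)$. Let $t\ge2n$ and $x\in B(o,t+r)$. On a geodesic from $o$ to $x$, choose vertices $u$ and $z$ with
\[
d(o,u)\le t-m,\qquad d(u,z)\le m+r-n,\qquad d(z,x)\le n.
\]
The ball $B(z,n)$ lies in $B(u,m+r)$, so at least half of it lies in $B(u,m)\subseteq B(o,t)$. Moreover, all of it lies in $B(x,2n)$. Counting the pairs $(x,y)\in B(o,t+r)\times B(o,t)$ with $d(x,y)\le2n$ therefore gives $\frac12\beta(n)\beta(t+r)\le\beta(2n)\beta(t)$. Hence $\beta(t+r)\le2K\beta(t)$, and $2q$ applications of this give $\beta(3n)\le(2K)^{4K}\beta(2n)\le(2K)^{5K}\beta(n)$.
\end{proof}

For Proposition \ref{prop:weaker} we simply shorten the factor $w$ in the proof of Lemma \ref{lem:annulus}.

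\begin{proof}[Proof of Proposition \ref{prop:weaker}]
Set $q=\lfloor2K\rfloor$, $r=2s$ and $t=2n-s$. Since $n+qr\le n+4Ks\le t$, the pigeonhole argument from the proof of Theorem \ref{thm:main}, applied inside $S^t\setminus S^n$, gives $m\in[n,t]$ satisfying \eqref{eq:thin}. Each $x\in S^{2n}$ can be written as $uvw$ with $u\in S^{t-m}$, $v\in S^{m+r-n}$ and $w\in S^{n-s}$. As before, $u(vS^n\cap S^m)$ has measure at least $\frac12\mu(S^n)$, and it now lies in $S^t\cap xS^t$. Integrating over $x\in S^{2n}$ as in Lemma \ref{lem:annulus}, we obtain
\[
\tfrac12\mu(S^n)\mu(S^{2n})\le\mu(S^t)^2\le K^2\mu(S^n)^2.\qedhere
\]
\end{proof}

\end{document}
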